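\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclarePairedDelimiter{\nrm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Singular stochastic integrals and martingale type 2]{Singular stochastic integral operators in spaces of martingale type 2}
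\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Banach spaces in which Calder\'on--Zygmund extrapolation holds for singular stochastic integrals. Let $X$ be arbitrary and let $Y$ have martingale type $2$. If a stochastic integral operator with an $\mc L(X,Y)$-valued H\"ormander kernel is $L^p$-bounded for one $p\in[2,\infty)$, then it has weak type $(2,2)$ and is $L^q$-bounded for all $q\in(2,\infty)$. This removes the UMD assumption on $Y$ and the type $2$ assumption on $X$ from a theorem of Lorist and Veraar. Conversely, extrapolation fails in every space $Y$ without martingale type $2$, even for smooth kernels. Under a Dini condition we obtain the stochastic $A_2$-theorem in the same generality, and for Volterra kernels we extend it to one-sided weights. Both results apply to stochastic maximal regularity.
\end{abstract}

\maketitle
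\tableofcontents

\section{Introduction}

The regularity theory of parabolic stochastic partial differential equations rests on $L^p$-estimates for operators of the form
\begin{equation}\label{eq:SK}
S_KG(s)=\int_0^\infty K(s,t)G(t)\dd W_H(t),\qquad s\in\R_+.
\end{equation}
Here $W_H$ is a cylindrical Brownian motion, $G$ is an adapted process with values in $\gamma(H,X)$, and $K$ takes values in $\mc L(X,Y)$. The model case is $K(s,t)=A^{1/2}e^{-(s-t)A}\ind_{t<s}$ for an analytic semigroup. Its singularity, of order $|s-t|^{-1/2}$, just fails to be square integrable.

Such estimates were proved by Krylov \cite{Kr99} for the heat equation, and by van Neerven, Veraar and Weis \cite{NVW12} for operators on $L^q$ with a bounded $H^\infty$-calculus. Kim and Kim \cite{KK16} obtained an extrapolation theorem for scalar kernels in space and time. A Calder\'on--Zygmund theory for operator-valued kernels was then developed by Lorist and Veraar \cite{LV21}. Our purpose is to find the exact class of Banach spaces in which their extrapolation theorem is true.

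\subsection{Singular stochastic integrals}
We consider the H\"ormander conditions
\begin{align}
\int_{|t-s|>2|s-s'|}\nrm{K(s,t)-K(s',t)}^2\dd t&\le C_K^2,&& s,s'\in\R_+,\label{eq:H1}\\
\int_{|s-t|>2|t-t'|}\nrm{K(s,t)-K(s,t')}^2\dd s&\le C_K^2,&& t,t'\in\R_+.\label{eq:H2}
\end{align}
They follow from the formulation with balls in $\R_+$ used in \cite{LV21}. According to \cite[Theorem 1.1]{LV21}, under these conditions $L^p$-boundedness of $S_K$ for one $p\in[2,\infty)$ implies $L^q$-boundedness for all $q\in(2,\infty)$, provided that $X$ and $Y$ have type $2$ and $Y$ is a UMD space.

The UMD property underlies that whole proof, since it allows one to replace $S_K$ by a deterministic operator through the It\^o isomorphism of \cite{NVW07}. Type $2$ of $X$ is used to estimate the bad part in the Calder\'on--Zygmund decomposition. It is remarked in \cite[Section 8]{LV21} that one application, to real interpolation spaces, carries over to martingale type $2$. To our knowledge the hypotheses of the general theorem have not been weakened. The recent paper \cite{LNVW26} treats stochastic maximal regularity in UMD spaces with type $2$. It concerns a different question, namely what geometry is needed to deduce boundedness from an $H^\infty$-calculus.

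In our main result there is no condition on $X$, and $Y$ only satisfies the standard condition under which square integrable processes can be integrated. By a \emph{kernel} we mean a strongly measurable $K$ for which \eqref{eq:SK} is defined on step processes, see Definition \ref{def:kernel}.

\begin{theorem}[$L^p$-extrapolation]\label{thm:main}
Let $X$ be a Banach space and let $Y$ be a Banach space with martingale type $2$. For a kernel $K\colon\R_+\times\R_+\to\mc L(X,Y)$ satisfying \eqref{eq:H1} and \eqref{eq:H2}, the following are equivalent:
\begin{enumerate}[(i)]
\item\label{it:some} For some $p\in[2,\infty)$, $S_K$ is bounded from $L^p_\F(\Omega\times\R_+;\gamma(H,X))$ to $L^{p,\infty}(\Omega\times\R_+;Y)$.
\item\label{it:two} Statement \ref{it:some} holds with $p=2$.
\item\label{it:all} For every $q\in(2,\infty)$, $S_K$ is bounded from $L^q_\F(\Omega\times\R_+;\gamma(H,X))$ to $L^{q}(\Omega\times\R_+;Y)$.
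\end{enumerate}
If $\Lambda$ is the norm in \ref{it:some}, then the norm in \ref{it:all} is at most $C_{q,Y}(\Lambda+C_K)$.
\end{theorem}

Every UMD space with type $2$ has martingale type $2$. The converse is false: by \cite{Qi12}, the $\ell^2$-sum of the iterated spaces $L^2(L^4(L^2(\cdots)))$ is a counterexample. The exponent $q=2$ cannot be included in \ref{it:all}, even for scalar kernels \cite[Remark 5.3]{LV21}. The one remaining geometric hypothesis cannot be weakened either.

\begin{theorem}[Necessity of martingale type $2$]\label{thm:nec}
Let $Y$ be a Banach space without martingale type $2$ and let $p\in[2,\infty)$. There are a reflexive Banach space $X$ and a smooth kernel $K\colon\R_+\times\R_+\to\mc L(X,Y)$, vanishing for $s-t<1$, with
\[
\nrm{K(s,t)}+\nrm{\nabla K(s,t)}\lesssim|s-t|^{-3/2},
\]
such that $S_K$ is $L^p$-bounded, but is not $L^q$-bounded for any $q\in[2,\infty)\setminus\{p\}$.
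\end{theorem}

By the mean value theorem such a kernel satisfies \eqref{eq:H1} and \eqref{eq:H2}. Thus extrapolation holds for a given $Y$ and all $X$ \emph{if and only if} $Y$ has martingale type $2$.

Without the UMD property we cannot argue path by path, and all decompositions must be adapted. To extrapolate downwards we do not split $G$. We regard $\nrm{G}^2$ as work arriving at a server of bounded speed, and change time so that the work is integrated when it is served. The new integrand is bounded and the new noise is again a Brownian motion. Only the kernel changes, by a shift in $t$ which \eqref{eq:H2} controls. The clock is a version of F. Riesz's rising sun construction. The idea of moving the variable $t$ instead of using cancellation appears in \cite{LV21}, following \cite{DM99}.

To extrapolate upwards we let a level set of the stochastic integral grow in time, and cut $G$ along an adapted enlargement of it. This gives a good-$\lambda$ inequality, in the tradition of \cite{Bu73}, which passes from the exponent $p$ to $2p$.

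\subsection{Weighted boundedness}
For weighted estimates we replace \eqref{eq:H1} by the Dini condition
\begin{equation}\label{eq:D}
\nrm{K(s,t)-K(s',t)}\le\eta\Big(\frac{|s-s'|}{|s-t|}\Big)\frac1{|s-t|^{1/2}},\qquad|s-s'|\le\tfrac12|s-t|,
\end{equation}
where $\eta$ is nondecreasing and $\nrm{\eta}^2:=\int_0^1\eta(v)^2\frac{\mathrm dv}{v}<\infty$. It implies \eqref{eq:H1} with constant $\sqrt2\nrm{\eta}$. A local test can now take the place of $L^p$-boundedness. We say that $K$ satisfies the \emph{$r$-testing condition} with constant $\Lambda$ if, on every stochastic basis,
\begin{equation}\label{eq:T}
\int_I\nrm{S_KG(s)}_{L^r(\Omega;Y)}\dd s\le\Lambda|I|
\end{equation}
for all bounded intervals $I\subseteq\R_+$ and all step processes $G$ with $\nrm{G(t)}_{L^r(\Omega)}\le\ind_I(t)$. We call $K$ a \emph{Volterra kernel} if $K(s,t)=0$ for $t\ge s$.

\begin{theorem}[Weighted bounds]\label{thm:weights}
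Let $X$ be a Banach space, let $Y$ have martingale type $2$, and let the kernel $K$ satisfy \eqref{eq:D} and \eqref{eq:H2}. Assume either Theorem \ref{thm:main}\ref{it:some} or the $r$-testing condition for some $r\in(2,\infty)$. Let $q\in(2,\infty)$ and $\beta=\max\{\frac12,\frac1{q-2}\}$. The norm of
\[
S_K\colon L^q_\F(\Omega\times\R_+,w;\gamma(H,X))\to L^q(\Omega\times\R_+,w;Y)
\]
is at most
\begin{enumerate}[(i)]
\item\label{it:twosided} $C_{K,Y,q}\,[w]_{A_{q/2}}^\beta$ for every $w\in A_{q/2}$;
\item\label{it:onesided} $C_{K,Y,q}\,[w]_{A^-_{q/2}}^\beta$ for every one-sided weight $w\in A^-_{q/2}$, if $K$ is a Volterra kernel.
\end{enumerate}
\end{theorem}

Part \ref{it:twosided} extends \cite[Theorem 1.2]{LV21}, where the geometric assumptions above and a Dini condition in both variables are imposed, and where $\beta$ is shown to be optimal. We know of no earlier form of part \ref{it:onesided}, even in Hilbert spaces. Its class of weights is the largest possible (Remark \ref{rem:class}). Its deterministic counterpart was proved very recently by Lerner \cite{Le26} and by Wu and Xie \cite{WX26}, and we use Lerner's monotone multipliers in an essential way.

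The testing condition is in the spirit of \cite{LO20}. It involves all bounded integrands, so it does not provide the $T(1)$-theorem asked for in \cite{LV21}.

\subsection{Consequences for stochastic maximal $L^p$-regularity}
Let $-A$ generate a bounded analytic $C_0$-semigroup on $X$, and let
\[
u(s)=\int_0^se^{-(s-t)A}G(t)\dd W_H(t)
\]
be the mild solution of $\mathrm du+Au\dd t=G\dd W_H$ with $u(0)=0$.

\begin{corollary}\label{cor:SMR}
Let $X$ have martingale type $2$. Suppose that for some $p\in[2,\infty)$ and all $G\in L^p_\F(\Omega\times\R_+;\gamma(H,X))$ one has $u\in D(A^{1/2})$ a.e.\ and $\nrm{A^{1/2}u}_{L^p(\Omega\times\R_+;X)}\lesssim\nrm{G}_{L^p(\Omega\times\R_+;\gamma(H,X))}$. Then for all $q\in(2,\infty)$ and $w\in A_{q/2}^-$,
\[
\nrm{A^{1/2}u}_{L^q(\Omega\times\R_+,w;X)}\lesssim[w]_{A_{q/2}^-}^{\max\{\frac12,\frac1{q-2}\}}\nrm{G}_{L^q_\F(\Omega\times\R_+,w;\gamma(H,X))}.
\]
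\end{corollary}

Compared with \cite[Theorem 1.3]{LV21} on $\R_+$, the UMD assumption is dropped and the class of weights is larger. For one-sided weights in deterministic maximal regularity, see \cite{CK18}.

The remaining sections have the following contents.
\begin{itemize}
\item Section \ref{sec:prelim} recalls martingale type, stochastic integration and weights.
\item Section \ref{sec:SIO} defines $S_K$ and describes changes of the stochastic basis.
\item Section \ref{sec:extra} proves Theorem \ref{thm:main}.
\item Section \ref{sec:nec} constructs the kernels of Theorem \ref{thm:nec}.
\item Section \ref{sec:sparse} proves a sparse domination result and Theorem \ref{thm:weights}.
\item Section \ref{sec:SMR} deduces Corollary \ref{cor:SMR}.
\end{itemize}

\subsection*{Notation}
Banach spaces are real, and complex spaces are regarded as real ones. We fix a separable Hilbert space $H\neq\{0\}$. We write $\mu$ for the product of $\P$ and Lebesgue measure on $\Omega\times\R_+$, and $\nrm{\cdot}_p$ for the norm of $L^p(\mu)$. Functions on $\R_+$ are extended by zero to $\R$, and $\ip{f}_I$ is the mean of $f$ over $I$. The family of dyadic intervals $(k2^j,(k+1)2^j]\subseteq\R_+$ is denoted by $\D$. For $Q\in\D$, $5Q$ is the concentric half-open interval of length $5|Q|$.

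\section{Preliminaries}\label{sec:prelim}

\subsection{Banach space geometry}
A Banach space $Y$ has \emph{martingale type $2$} if $\E\nrm{\sum_kd_k}^2\le C\sum_k\E\nrm{d_k}^2$ for all finite $Y$-valued martingale difference sequences. We need two results of Pisier \cite{Pi75}, see also \cite[Chapter 10]{Pi16}. First, it suffices to check this inequality for Paley--Walsh martingales, that is, for $d_k=\varepsilon_kv_k(\varepsilon_1,\dots,\varepsilon_{k-1})$ with independent signs $\varepsilon_k$. Second, it implies
\begin{equation}\label{eq:mtype}
\Big\|\sum_kd_k\Big\|_{L^r(\Omega;Y)}^2\lesssim_{r,Y}\sum_k\nrm{d_k}_{L^r(\Omega;Y)}^2,\qquad r\in[2,\infty).
\end{equation}

For the space $\gamma(H,X)$ of $\gamma$-radonifying operators we refer to \cite[Chapter 9]{HNVW17}. We use that the finite rank operators are dense, that $\nrm{e\otimes x}=\nrm e\nrm x$, and that $\nrm{UR}_{\gamma(H,Y)}\le\nrm U\nrm R_{\gamma(H,X)}$ for $U\in\mc L(X,Y)$. Each estimate below involves only countably many vectors, so we may assume that $X$ and $Y$ are separable.

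\subsection{Stochastic integration}
A \emph{stochastic basis} is a filtered probability space $(\Omega,(\F_t),\P)$ satisfying the usual conditions, together with a cylindrical $(\F_t)$-Brownian motion $W_H$. A \emph{step process} is a finite sum of processes $\ind_{\Gamma\times(a,b]}\,e\otimes x$ with $0\le a<b<\infty$, $\Gamma\in\F_a$, $e\in H$ and $x\in X$. The closure of the step processes in $L^p(\Omega\times\R_+,w;\gamma(H,X))$ is denoted by $L^p_\F(\Omega\times\R_+,w;\gamma(H,X))$. It consists of the progressively measurable elements of that space.

If $Y$ has martingale type $2$, Burkholder's inequality \cite[Theorem 4.7]{NVW15} and Minkowski's inequality give, for progressive $\Phi$ and $r\in[2,\infty)$,
\begin{equation}\label{eq:BDG}
\Big\|\sup_{t}\Big\|\int_0^t\Phi\dd W_H\Big\|\Big\|_{L^r(\Omega)}\le b_{r,Y}\Big(\int_0^\infty\nrm{\Phi(t)}^2_{L^r(\Omega;\gamma(H,Y))}\dd t\Big)^{1/2}.
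\end{equation}
We put $b_Y=b_{2,Y}$.

The integrands in \eqref{eq:SK} need not be square integrable in norm, so we use the weak integral. A progressive process $\Phi$ with values in $\mc L(H,Y)$ is \emph{integrable}, with integral $\xi\in L^{3/2}(\Omega;Y)$, if for every $y^*\in Y^*$
\[
\Phi^*y^*\in L^{3/2}(\Omega;L^2(\R_+;H)),\qquad\ip{\xi,y^*}=\int_0^\infty\Phi^*y^*\dd W_H\quad\text{a.s.}
\]
The exponent $3/2$ has no significance. This integral extends the one in \eqref{eq:BDG}, and for UMD spaces it agrees with that of \cite{NVW07}. Testing against a countable norming set gives the following properties.
\begin{enumerate}[(I1)]
\item\label{I1} If $\Gamma\in\F_a$, then $\ind_{\Gamma\times(a,b]}\Phi$ has integral $\ind_\Gamma(\E(\xi|\F_b)-\E(\xi|\F_a))$.
\item\label{I2} The martingale $\E(\xi|\F_t)$ has a continuous version, which converges to $\xi$.
\item\label{I3} We have $\xi=0$ a.s.\ on any event on which $\Phi$ vanishes identically.
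\end{enumerate}
For \ref{I2}, approximate $\xi$ by simple random variables and use Doob's inequality to obtain a c\`adl\`ag version. It has no jumps because the scalar stochastic integrals have none.

\subsection{Maximal operators and weights}
The uncentred Hardy--Littlewood maximal operator $M$ on $\R$ satisfies $|\{Mg\ge\lambda\}|\le2\lambda^{-1}\nrm g_{L^1}$. A \emph{weight} is a function $w\colon\R_+\to(0,\infty)$ that is integrable on bounded intervals. For $a\in(1,\infty)$ the classes $A_a$ and $A_a^-$ are defined by the finiteness of
\begin{align*}
[w]_{A_a}&=\sup_{I\subseteq\R_+}\ip{w}_I\ip{w^{1-a'}}_I^{a-1},\\
[w]_{A_a^-}&=\sup_{0\le x<y<z}\frac1{(z-x)^a}\int_y^zw\,\Big(\int_x^yw^{1-a'}\Big)^{a-1}.
\end{align*}
One has $2^{-a}\le[w]_{A_a^-}\le[w]_{A_a}$. The class $A_a^-$, which goes back to Sawyer \cite{Sa86}, contains all nonincreasing weights.

A family $\mc S\subseteq\D$ is \emph{sparse} if there are pairwise disjoint sets $F_Q\subseteq Q$, $Q\in\mc S$, with $|F_Q|\ge\frac12|Q|$. In that case
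\begin{equation}\label{eq:sparseA}
\Big\|\sum_{Q\in\mc S}\ip{|f|}_{5Q}\ind_Q\Big\|_{L^a(\R_+,w)}\lesssim_a[w]_{A_a}^{\max\{1,\frac1{a-1}\}}\nrm f_{L^a(\R_+,w)},
\end{equation}
see \cite{LN19} or \cite[Section 4]{Lo21}.

\section{Stochastic integral operators}\label{sec:SIO}

No geometric assumptions are made in this section.

\begin{definition}[Kernel]\label{def:kernel}
A map $K\colon\R_+\times\R_+\to\mc L(X,Y)$ is a \emph{kernel} if for all $x\in X$ and $T>0$ the function $Kx$ is strongly Borel measurable and
\[
\ind_{(0,T]}K(s,\cdot)x\in\gamma(L^2(\R_+),Y)\quad\text{for a.e.\ }s.
\]
\end{definition}

The last condition says exactly that this function has a Wiener integral \cite{NW05}. Hence \eqref{eq:SK} is defined for step processes, and we always choose jointly measurable versions. We say that $S_K$ has \emph{weak type $(p,p)$} with constant $\Lambda$ if
\begin{equation}\label{eq:weak}
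\mu(\nrm{S_KG}>\lambda)\le(\Lambda/\lambda)^p\nrm G_p^p,\qquad\lambda>0,
\end{equation}
for all step processes $G$. We shall also use the maximal operator
\[
S_K^\star G=\sup_t\nrm{S_K(\ind_{(0,t]}G)},
\]
where $t$ runs through the positive dyadic rationals. By \ref{I1} and \ref{I2} it dominates $\nrm{S_KG}$.

\begin{lemma}[Extension]\label{lem:ext}
Let $S_K$ have weak type $(p,p)$ with constant $\Lambda$, where $p\in[2,\infty)$, and let $G\in L^p_\F(\Omega\times\R_+;\gamma(H,X))$. Then $K(s,\cdot)G$ is integrable for a.e.\ $s$, and \eqref{eq:weak} holds. It also holds for $S_K^\star G$, with constant $C_p\Lambda$.
\end{lemma}

\begin{proof}
Let step processes $G_n$ converge to $G$ in $L^p(\mu)$ and a.e. Then $S_KG_n$ converges to some $u$ in $L^{p,\infty}(\mu;Y)$, and hence in $L^{3/2}(\Omega\times(0,T);Y)$ for every $T$. Along a subsequence, $S_KG_n(s)\to u(s)$ in $L^{3/2}(\Omega;Y)$ for a.e.\ $s$. For such $s$, the scalar Burkholder--Davis--Gundy inequality shows that $(K(s,\cdot)G_n)^*y^*$ is a Cauchy sequence in $L^{3/2}(\Omega;L^2(\R_+;H))$. Its limit must be $(K(s,\cdot)G)^*y^*$. Thus $u(s)$ is the integral of $K(s,\cdot)G$, and Fatou's lemma gives \eqref{eq:weak}.

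By \ref{I1}, $S_K^\star G=\sup_t\nrm{\E(u|\F_t)}$. Doob's inequality, integrated in $s$, bounds this maximal function on $L^r(\mu)$ for $1<r\le\infty$. By interpolation it is bounded on $L^{p,\infty}(\mu)$.
\end{proof}

The same argument shows that the extension of $S_K$ to a weighted space is still given by \eqref{eq:SK}.

We shall change the stochastic basis several times. The next lemma shows that this is harmless.

\begin{lemma}[Independence of the basis]\label{lem:basis}
Fix a stochastic basis, and let $G$ be a step process on a second one. There are step processes $G_v$, $v\in[0,1]^n$, on the first basis with the following property. If $v$ is chosen uniformly and independently, then for a.e.\ $s$ the pairs $(G_v,S_KG_v(s))$ and $(G,S_KG(s))$ have the same law. In particular, the weak and strong type $(p,p)$ constants of $S_K$ do not depend on the basis.
\end{lemma}

\begin{proof}
Write $G=\sum_{i=1}^n\ind_{(t_{i-1},t_i]}\xi_i$. Here $\xi_i$ is $\F_{t_{i-1}}$-measurable and takes finitely many values, all built from one orthonormal system $e_1,\dots,e_d$. Let $B_i$ be the path
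\[
(W_H(t)e_j-W_H(t_{i-1})e_j)_{j\le d},\qquad t\in[t_{i-1},t_i].
\]
Then $S_KG(s)$ is a Borel function of $(\xi_i,B_i)_{i\le n}$, and this function does not depend on the basis.

The path $B_i$ is independent of $(\xi_1,B_1,\dots,B_{i-1},\xi_i)$. So the joint law is determined by the conditional laws of $\xi_i$ given $(\xi_j,B_j)_{j<i}$. Each of these is the law of $f_i((\xi_j,B_j)_{j<i},v_i)$, for a Borel function $f_i$ with values in the range of $\xi_i$ and a uniform variable $v_i$ \cite[Lemma 3.22]{Ka02}. Use the $f_i$ and the Brownian paths of the first basis to define the coefficients of $G_v$ recursively. For fixed $v$ this is a step process, and the laws agree.

The last assertion follows by applying the estimate in question to $G_v$ and integrating in $v$.
\end{proof}

\begin{lemma}[Time change]\label{lem:time}
Let $\kappa$ be a progressive process with values in a compact subset of $(0,\infty)$. Put $\theta(t)=\int_0^t\kappa$ and $\rho=\theta^{-1}$. Then
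\[
\wt\F_v=\F_{\rho(v)},\qquad\wt W_H(v)e=\int_0^{\rho(v)}\kappa^{1/2}\dd(W_He)
\]
define a stochastic basis. If $G$ is progressive, then $\wt G=(\kappa^{-1/2}G)\circ\rho$ is $\wt\F$-progressive, $\int\nrm{\wt G}^2=\int\nrm G^2$ pathwise, and
\[
\wt S_K\wt G(s):=\int_0^\infty K(s,v)\wt G(v)\dd\wt W_H(v)=\int_0^\infty K(s,\theta(t))G(t)\dd W_H(t)
\]
whenever the first integral exists.
\end{lemma}

\begin{proof}
The $\rho(v)$ are stopping times. The processes $\wt W_He$ are continuous $\wt\F$-martingales with brackets $v\ip{e,e'}$, so L\'evy's theorem applies. The identity of norms is a substitution. After testing with $y^*\in Y^*$, the last identity is the scalar time change formula \cite[Section V.1]{RY99}.
\end{proof}

\section{Extrapolation for stochastic integral operators}\label{sec:extra}

Throughout this section $Y$ has martingale type $2$ and $K$ is a kernel.

\subsection{Extrapolation for $2<q<p$}
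We begin with the clock.

\begin{lemma}\label{lem:clock}
Let $g\ge0$ be a left-continuous step function on $\R_+$ with bounded support, and let $\alpha>0$. Define
\[
\ell(t)=\max_{0\le v\le t}\int_v^t\Big(\frac g{\alpha^2}-\frac12\Big),\qquad\theta(t)=t+\ell(t).
\]
Then $0\le\ell\le\alpha^{-2}\nrm g_{L^1}$. The function $\theta$ is piecewise linear, and its left derivative $\kappa$ satisfies
\begin{equation}\label{eq:speed}
\tfrac12+\alpha^{-2}g\le\kappa\le1+\alpha^{-2}g.
\end{equation}
Moreover, if $Mg(s)<\alpha^2/4$ and $\ell(t)>0$, then $|s-t|>2\ell(t)$.
\end{lemma}

\begin{proof}
The bounds for $\ell$ are clear. On an interval $(a,b]$ where $\alpha^{-2}g-\frac12$ equals a constant $c$, we have $\ell(t)=(\ell(a)+c(t-a))^+$. So either $\kappa=1+c$, or $\kappa=1$ and $c\le0$. This proves \eqref{eq:speed}.

Let $\ell(t)>0$ and let $v$ attain the maximum. Then
\[
\int_v^tg=\alpha^2\big(\ell(t)+\tfrac12(t-v)\big)\ge\tfrac14\alpha^2|I|,\qquad I=[v-2\ell(t),t+2\ell(t)].
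\]
Hence $Mg\ge\alpha^2/4$ on $I$, and $I$ contains every $s$ with $|s-t|\le2\ell(t)$.
\end{proof}

If $g$ is adapted, then $\kappa$ is adapted and left-continuous, so Lemma \ref{lem:time} applies. Case \ref{it:b} below will be needed in Section \ref{sec:sparse}.

\begin{proposition}[Calder\'on--Zygmund decomposition by time change]\label{prop:CZ}
Assume \eqref{eq:H2}. Let $G$ be a step process and $\alpha>0$. Define $\theta$ pathwise by Lemma \ref{lem:clock}, with one of the two choices of $g$ below. Then
\begin{equation}\label{eq:CZ}
S_KG=\wt S_K\wt G+R\qquad\mu\text{-a.e.\ on }\{Mg<\alpha^2/4\},
\end{equation}
with the following estimates.
\begin{enumerate}[(a)]
\item\label{it:a} If $g=\nrm G^2$ and $S_K$ has weak type $(p,p)$ for some $p\in[2,\infty)$, then
\[
\nrm{\wt G}\le\alpha,\qquad\nrm{\wt G}_2=\nrm G_2,\qquad\nrm R_2\le b_YC_K\nrm G_2.
\]
\item\label{it:b} If $g(t)=\nrm{G(t)}_{L^r(\Omega)}^2$ with $r\in[2,\infty)$, then $\wt G$ is a step process and
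\[
\nrm{\wt G(v)}_{L^r(\Omega)}\le\alpha,\qquad\int_0^\infty\nrm{R(s)}^2_{L^r(\Omega;Y)}\dd s\le b_{r,Y}^2C_K^2\nrm g_{L^1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The bounds for $\wt G$ follow from $\kappa\ge\alpha^{-2}g$ and Lemma \ref{lem:time}. In case \ref{it:a}, $\wt G$ is bounded and has bounded support, so $\wt S_K\wt G$ exists by Lemmas \ref{lem:basis} and \ref{lem:ext}. In case \ref{it:b}, $\theta$ is deterministic and piecewise linear, so $\wt G$ is a step process. Put
\[
R(s)=\int_0^\infty\ind_{\{|s-t|>2\ell(t)\}}\big(K(s,t)-K(s,\theta(t))\big)G(t)\dd W_H(t).
\]
The integrand is progressive. By \eqref{eq:H2} with $t'=\theta(t)$, for all $\omega$ and $t$,
\[
\int_{|s-t|>2\ell(t)}\nrm{K(s,t)-K(s,\theta(t))}^2\dd s\le C_K^2.
\]
Together with \eqref{eq:BDG} and Tonelli's theorem, this shows that $R(s)$ exists for a.e.\ $s$ and satisfies the stated estimates.

By Lemma \ref{lem:time}, $S_KG(s)-\wt S_K\wt G(s)-R(s)$ is the integral of
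\[
\ind_{\{|s-t|\le2\ell(t)\}}\big(K(s,t)-K(s,\theta(t))\big)G(t).
\]
On the event $\{Mg(s)<\alpha^2/4\}$ this vanishes for all $t$. Indeed, either $\ell(t)=0$ and $\theta(t)=t$, or the indicator is zero by Lemma \ref{lem:clock}. Now \ref{I3} gives \eqref{eq:CZ}.
\end{proof}

\begin{theorem}[Extrapolation downwards]\label{thm:down}
Assume \eqref{eq:H2}, and let $S_K$ have weak type $(p,p)$ with constant $\Lambda>0$ for some $p\in[2,\infty)$. Then $S_K$ has weak type $(2,2)$ with constant $6\Lambda+2b_YC_K$.
\end{theorem}

\begin{proof}
Let $G$ be a step process and $\lambda>0$. Apply Proposition \ref{prop:CZ}\ref{it:a} with $\alpha=\lambda/\Lambda$. By Lemmas \ref{lem:basis} and \ref{lem:ext}, \eqref{eq:weak} holds for $\wt S_K\wt G$. Since $\nrm{\wt G}_p^p\le\alpha^{p-2}\nrm G_2^2$, we obtain
\begin{align*}
\mu(\nrm{S_KG}>2\lambda)&\le\mu(Mg\ge\alpha^2/4)+\mu(\nrm{\wt S_K\wt G}>\lambda)+\mu(\nrm R>\lambda)\\
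&\le\Big(\frac8{\alpha^2}+\frac{\Lambda^p\alpha^{p-2}}{\lambda^p}+\frac{b_Y^2C_K^2}{\lambda^2}\Big)\nrm G_2^2=\frac{9\Lambda^2+b_Y^2C_K^2}{\lambda^2}\nrm G_2^2.\qedhere
\end{align*}
\end{proof}

\subsection{Extrapolation for $p<q<\infty$}
Suppose that $S_K$ has some weak type, so that by Lemma \ref{lem:ext} it is defined on all bounded progressive $G$ with $\mu(G\ne0)<\infty$. We say that $S_K^\star$ has \emph{restricted weak type $p$} with constant $\Lambda$ if
\[
\mu(S_K^\star G>\lambda)\le(\Lambda/\lambda)^p\mu(G\ne0),\qquad\lambda>0,
\]
for all such $G$ with $\nrm G\le1$.

\begin{proposition}[Good-$\lambda$ inequality]\label{prop:good}
Assume \eqref{eq:H1}, and let $S_K^\star$ have restricted weak type $p\in[2,\infty)$ with constant $\Lambda$. Let $G$ be progressive with $\nrm G\le1$ and $m=\mu(G\ne0)<\infty$. Put $\nu(\lambda)=\mu(S_K^\star G>\lambda)$. Then for all $\lambda>0$ and $\delta\in(0,1)$,
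\begin{equation}\label{eq:good}
\nu(7\lambda)\le\frac5\delta\Big(\frac\Lambda\lambda\Big)^p\nu(\lambda)+\Big(\frac{b_YC_K}\lambda\Big)^2\nu(\lambda)+4\delta\Big(\frac{2\Lambda}\lambda\Big)^pm.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n\ge1$, and let $t_i=i2^{-n}$ for $0\le i\le N:=n2^n$. Let $u_i$ be an $\F_{t_i}\otimes\mathscr B(\R_+)$-measurable version of $S_K(\ind_{(0,t_i]}G)$, with $u_0=0$. Put
\[
B_i=\Big\{\max_{j\le i}\nrm{u_j}>\lambda\Big\},\qquad B=B_N.
\]
Then $\mu(B)\le\nu(\lambda)<\infty$. For $(\omega,s)\in B$ let $\tau(\omega,s)\ge1$ be the least $i$ with $(\omega,s)\in B_i$. Sections at $\omega$ are written $B_i(\omega)$.

\smallskip
\textbf{Step 1: An adapted covering.} Call $J\in\D$ \emph{$i$-dense} at $\omega$ if $|B_i(\omega)\cap J|>\delta|J|$. This is an $\F_{t_i}$-measurable condition, and an $i$-dense interval is $j$-dense for all $j\ge i$. Since $|B(\omega)|<\infty$ a.s., every $i$-dense interval lies in a maximal one. By the Lebesgue differentiation theorem these cover $B_i(\omega)$ up to a null set. For a.e.\ $(\omega,s)\in B$ we can therefore define $J(\omega,s)$ as the maximal $\tau(\omega,s)$-dense interval containing $s$.

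Let $O_i(\omega)$ be the union of the intervals $5J$ with $J$ $i$-dense. These sets increase with $i$. Summing over the maximal intervals gives $|O_N(\omega)|\le5\delta^{-1}|B(\omega)|$. The set
\[
D=\bigcup_{i=0}^{N-1}\big\{(\omega,t):t\in(t_i,t_{i+1}]\cap O_i(\omega)\big\}
\]
is progressive, and $\mu(D)\le5\delta^{-1}\nu(\lambda)$. Split $G=G'+G''$ with $G'=\ind_DG$, and accordingly $u_i=u_i'+u_i''$. The restricted weak type gives
\begin{equation}\label{eq:near}
\mu(S_K^\star G'>\lambda)\le5\delta^{-1}(\Lambda/\lambda)^p\nu(\lambda).
\end{equation}

\smallskip
\textbf{Step 2: The oscillation of the far part.} For $(\omega,s)\in B$, with $\tau=\tau(\omega,s)$ and $J=J(\omega,s)$, set
\[
V(\omega,s)=\frac1{|J|}\int_J\max_{j\ge\tau}\big\|(u_j''-u_\tau'')(\omega,s)-(u_j''-u_\tau'')(\omega,s')\big\|\dd s'.
\]
Fix $s$, an index $i$ and an interval $J\in\D$ containing $s$. The event
\[
\Gamma=\{\omega:(\omega,s)\in B,\ \tau(\omega,s)=i,\ J(\omega,s)=J\}
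\]
belongs to $\F_{t_i}$. On $\Gamma$ the process $G''$ vanishes on $5J\cap(t_i,t_N]$, by the definition of $D$. For a.e.\ $s$ and a.e.\ $s'\in J$, property \ref{I1} therefore gives
\begin{multline*}
\ind_\Gamma\big((u_j''-u_i'')(s)-(u_j''-u_i'')(s')\big)\\
=\int_{t_i}^{t_j}\ind_\Gamma\ind_{\{t\notin5J\}}\big(K(s,t)-K(s',t)\big)G''(t)\dd W_H(t).
\end{multline*}
If $t\notin5J$, then $|t-s|>2|s-s'|$. From Jensen's inequality, \eqref{eq:BDG}, \eqref{eq:H1} and $\nrm{G''}\le1$ we get
\[
\E\big(\ind_\Gamma V(\cdot,s)^2\big)\le b_Y^2C_K^2\,\P(\Gamma).
\]
Summing over $i$ and $J$, integrating in $s$ and using Chebyshev's inequality yields
\begin{equation}\label{eq:osc}
\mu(B\cap\{V>\lambda\})\le(b_YC_K/\lambda)^2\nu(\lambda).
\end{equation}

\smallskip
\textbf{Step 3: A packing estimate.} We claim that, for a.e.\ $\omega$ and every $Q\in\D$,
\begin{equation}\label{eq:pack}
|\{s\in B(\omega):J(\omega,s)\subseteq Q\}|\le2\delta|Q|.
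\end{equation}
If this set is nonempty, choose $s$ in it for which $i=\tau(\omega,s)$ is largest. Then the whole set lies in $B_i(\omega)\cap Q$. The dyadic parent of $Q$ strictly contains the maximal $i$-dense interval $J(\omega,s)$, so it is not $i$-dense. This proves \eqref{eq:pack}.

Let $f=S_K^\star G''$. Since $\mu(f>v)\le(\Lambda/v)^pm$ and $p\ge2$,
\[
\int_{\{f>\lambda/2\}}f\dd\mu\le\lambda(2\Lambda/\lambda)^pm.
\]
Hence, for a.e.\ $\omega$, every dyadic interval on which $f(\omega,\cdot)$ has mean larger than $\lambda$ lies in a maximal one. The maximal ones have total length at most $\frac2\lambda\int_{\{f(\omega,\cdot)>\lambda/2\}}f(\omega,s)\dd s$. Apply \eqref{eq:pack} to each of them and take expectations. This gives
\begin{equation}\label{eq:far}
\mu\big((\omega,s)\in B:\ip{f(\omega,\cdot)}_{J(\omega,s)}>\lambda\big)\le4\delta(2\Lambda/\lambda)^pm.
\end{equation}

\smallskip
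\textbf{Step 4: Conclusion.} Put $\Delta_n=\max_i\nrm{u_i-u_{i-1}}$. On $B$ we have $\nrm{u_j}\le\lambda$ for $j<\tau$. For $j\ge\tau$,
\begin{align*}
\nrm{u_j}&\le\nrm{u_{\tau-1}}+\Delta_n+\nrm{u_j'-u_\tau'}+\nrm{u_j''-u_\tau''}\\
&\le\lambda+\Delta_n+2S_K^\star G'+2\ip f_J+V.
\end{align*}
By \eqref{eq:near}, \eqref{eq:osc} and \eqref{eq:far}, $\mu(\max_j\nrm{u_j}>7\lambda)$ is at most the right-hand side of \eqref{eq:good} plus $\mu(B\cap\{\Delta_n>\lambda\})$.

Now let $n\to\infty$. By \ref{I2}, $\Delta_n\to0$ a.e. Since $B$ lies in the fixed set $\{S_K^\star G>\lambda\}$ of finite measure, the additional term tends to zero. Finally, $\max_j\nrm{u_j}$ increases to $S_K^\star G$.
\end{proof}

\begin{theorem}[Extrapolation upwards]\label{thm:up}
Assume \eqref{eq:H1}, and let $S_K$ have weak type $(p,p)$ with constant $\Lambda$ for some $p\in[2,\infty)$. Then for all $q\in(p,\infty)$ and all step processes $G$,
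\[
\nrm{S_K^\star G}_q\lesssim_{p,q}(\Lambda+b_YC_K)\nrm G_q.
\]
\end{theorem}

\begin{proof}
We first show that restricted weak type $r\ge2$ with a constant $\Lambda_1\ge b_YC_K$ implies restricted weak type $2r$ with constant $C_r\Lambda_1$. Let $G$, $m$ and $\nu$ be as in Proposition \ref{prop:good}, and put $L=7^{2r}$ and $\lambda_0=40L\Lambda_1$. For $\lambda\ge\lambda_0$ choose
\[
\delta=20L(\Lambda_1/\lambda)^r\le\tfrac12.
\]
Then each of the first two terms in \eqref{eq:good} is at most $\nu(\lambda)/(4L)$. So $\varphi(\lambda)=\lambda^{2r}\nu(\lambda)$ satisfies
\[
\varphi(7\lambda)\le\tfrac12\varphi(\lambda)+C_r\Lambda_1^{2r}m,\qquad\lambda\ge\lambda_0.
\]
For $\lambda\le7\lambda_0$ we have $\varphi(\lambda)\le\lambda^r\Lambda_1^rm\lesssim_r\Lambda_1^{2r}m$. By induction the same bound holds for all $\lambda$, as claimed.

By Lemma \ref{lem:ext} and iteration, $S_K^\star$ has restricted weak type $2^kp$ for every $k\ge0$, with constant $C_{k,p}(\Lambda+b_YC_K)$. Given a step process $G$, let $U=G/\nrm G$, with $0/0=0$. The map $\phi\mapsto S_K^\star(\phi U)$ is sublinear on the scalar simple functions of the predictable $\sigma$-algebra. It has restricted weak types $p$ and $2^kp>q$. By the Marcinkiewicz theorem for restricted weak types \cite[Theorem 1.4.19]{Gr14} it is $L^q$-bounded. Take $\phi=\nrm G$.
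\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication \ref{it:some}$\Rightarrow$\ref{it:two} is Theorem \ref{thm:down}. The implication \ref{it:two}$\Rightarrow$\ref{it:all} is Theorem \ref{thm:up} with $p=2$, combined with Lemma \ref{lem:ext}. These two steps also give the norm estimate. Clearly \ref{it:all} implies \ref{it:some}.
\end{proof}

\section{Necessity of martingale type 2}\label{sec:nec}

For a nonzero finite-dimensional subspace $F\subseteq Y$, let
\[
\sigma(F)=\sup\Big\|\int_0^1G\dd W_H\Big\|_{L^2(\Omega;F)}\in(0,\infty),
\]
where the supremum is over all $\gamma(H,F)$-valued step processes with $\nrm G\le1$. By Lemma \ref{lem:basis} with $K\equiv I_F$, this does not depend on the basis. By density we may allow all progressive $G$ with $\nrm G\le1$. The next lemma is an instance of Burkholder's extrapolation method \cite{Bu73}.

\begin{lemma}\label{lem:sigma}
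For $p\in[2,\infty)$ and every bounded progressive $\gamma(H,F)$-valued $G$ with bounded support in time,
\begin{equation}\label{eq:sigma}
\Big\|\int_0^\infty G\dd W_H\Big\|_{L^p(\Omega;F)}\lesssim_p\sigma(F)\nrm G_{L^p(\Omega;L^2(\R_+;\gamma(H,F)))}.
\end{equation}
If $Y$ does not have martingale type $2$, then $\sup_F\sigma(F)=\infty$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(F)$, and let $G$ be supported in $(0,T]$. Suppose first that $\int\nrm G^2\le c^2$ a.s. Lemma \ref{lem:time} with $\kappa=\varepsilon+\nrm G^2$ turns $G$ into a process of norm at most $1$, supported in $(0,c^2+\varepsilon T]$, with the same integral. Brownian scaling and $\varepsilon\to0$ give
\begin{equation}\label{eq:bounded}
\Big\|\int_0^\infty G\dd W_H\Big\|_{L^2(\Omega;F)}\le\sigma c.
\end{equation}

In general, put $Z(t)=\int_0^tG\dd W_H$, $Z^*=\sup_t\nrm{Z(t)}$ and $V(t)=(\int_0^t\nrm G^2)^{1/2}$. Let $\tau_1$ and $\tau_2$ be the first times at which $\nrm Z$ equals $\lambda$ and $2\lambda$. Let $\tau_3$ be the first time at which $V=\delta\lambda$. Condition on $\{\tau_1<\infty\}$ and shift the basis by $\tau_1$. Then apply \eqref{eq:bounded} to $G$ stopped at $\tau_2\wedge\tau_3$. Chebyshev's inequality gives
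\[
\P(Z^*>2\lambda,\ V(\infty)<\delta\lambda)\le\sigma^2\delta^2\,\P(Z^*\ge\lambda).
\]
Choose $\sigma^2\delta^2=2^{-p-1}$ and integrate against $p\lambda^{p-1}\dd\lambda$. Since $Z^*\in L^p(\Omega)$, we obtain \eqref{eq:sigma}.

Now suppose that $\sup_F\sigma(F)<\infty$. Take a unit vector $e\in H$, and let $\varepsilon_k$ be the sign of $\gamma_k=(W_H(k)-W_H(k-1))e$. Given finitely many $Y$-valued $v_k=v_k(\varepsilon_1,\dots,\varepsilon_{k-1})$, the process $G=\sum_k\ind_{(k-1,k]}e\otimes v_k$ has integral $\sum_k\gamma_kv_k$. Its conditional expectation given the signs is $\sqrt{2/\pi}\sum_k\varepsilon_kv_k$. Thus \eqref{eq:sigma} with $p=2$ gives the martingale type $2$ inequality for Paley--Walsh martingales, and $Y$ has martingale type $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Choose finite-dimensional $F_n\subseteq Y$ with $\sigma_n:=\sigma(F_n)\ge n^3$. Let $X$ be their $\ell^2$-sum, and let $\pi_n\colon X\to F_n\subseteq Y$ be the coordinate maps. Put $L_n=n$ for even $n$ and $L_n=1/n$ for odd $n$. Define
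\[
a_1=0,\qquad b_n=a_n+4,\qquad a_{n+1}=b_n+3L_n.
\]
Take $\chi\in C_c^\infty(0,3)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$, and set
\[
K(s,t)=\sum_{n\ge1}\sigma_n^{-1}L_n^{-1/p}\chi\Big(\frac{s-b_n}{L_n}\Big)\chi(t-a_n)\,\pi_n.
\]
The terms have disjoint supports in each variable. On the support of the $n$th term we have $1\le s-t\le7n$. This term and its gradient are bounded by $C\sigma_n^{-1}n^{3/2}\le Cn^{-3/2}$. Hence $K$ is a smooth kernel with the asserted bounds.

For a step process $G$, \eqref{eq:sigma} and H\"older's inequality give
\[
\nrm{S_KG}_p^p\le3\sum_n\sigma_n^{-p}\,\E\Big\|\int\chi(t-a_n)\pi_nG(t)\dd W_H(t)\Big\|^p\lesssim_p\sum_n\E\int_{a_n}^{a_n+3}\nrm G^p\le\nrm G_p^p.
\]

On the other hand, there is a $\gamma(H,F_n)$-valued step process $G_n$, supported in $(a_n+1,a_n+2]$, with $\nrm{G_n}\le1$ and $\nrm{\int G_n\dd W_H}_{L^2(\Omega)}\ge\sigma_n/2$. Regard it as $\gamma(H,X)$-valued. For $q\ge2$ we have
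\[
\nrm{G_n}_q\le1,\qquad\nrm{S_KG_n}_q\ge\tfrac12L_n^{1/q-1/p}.
\]
The last expression tends to infinity along the even $n$ if $q<p$, and along the odd $n$ if $q>p$.
\end{proof}

\section{Sparse domination}\label{sec:sparse}

We follow the recursion of \cite{LO20}, with the $\ell^2$-summation of \cite{Lo21} and the multipliers of \cite{Le26}. The proof in \cite{LV21} uses an $\ell^2$-estimate for arbitrary disjointly supported integrands. Here we split only into intervals, for which \eqref{eq:mtype} suffices.

By a \emph{multiplier} we mean a positive, nonincreasing, left-continuous function on $\R$ with finitely many values.

\begin{proposition}[Sparse domination]\label{prop:sparse}
Let $Y$ have martingale type $2$. Let $K$ satisfy \eqref{eq:D}, \eqref{eq:H2} and the $r$-testing condition with constant $\Lambda$, where $r\in[2,\infty)$. Let $(h_Q)_{Q\in\D}$ be multipliers, all equal to $1$ unless $K$ is a Volterra kernel. Let $G$ be a step process supported in $Q_0\in\D$, and put $g(t)=\nrm{G(t)}^2_{L^r(\Omega)}$. Then there is a sparse family $\mc S$ of subintervals of $Q_0$ such that, for a.e.\ $s\in Q_0$,
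\begin{equation}\label{eq:sparse}
\nrm{S_KG(s)}^2_{L^r(\Omega;Y)}\lesssim_{r,Y}c^2\sum_{Q\in\mc S}\frac{\ip{gh_Q}_{5Q}}{h_Q(s)}\ind_Q(s),\qquad c=\Lambda+C_K+\nrm\eta.
\end{equation}
\end{proposition}

\begin{proof}
For a half-open interval $L$ write $U_LG(s)=\nrm{S_K(\ind_LG)(s)}_{L^r(\Omega;Y)}$. By \ref{I1},
\begin{equation}\label{eq:mono}
U_{L'}G\le2U_LG,\qquad L'\subseteq L.
\end{equation}
Integrals over consecutive intervals are martingale differences. So if $L$ is the disjoint union of intervals $L_1,\dots,L_n$, then \eqref{eq:mtype} gives
\begin{equation}\label{eq:l2}
(U_LG)^2\lesssim_{r,Y}\sum_k(U_{L_k}G)^2.
\end{equation}
Finally, for $h=h_Q$ we have
\begin{equation}\label{eq:abel}
h(s)^{1/2}U_LG(s)\le2U_L(h^{1/2}G)(s).
\end{equation}
This is trivial if $h=1$. For a Volterra kernel only $t<s$ matters. There the function $t\mapsto(h(s)/h(t))^{1/2}$ is nondecreasing with values in $(0,1]$. It is thus a combination of indicators of half-lines, with nonnegative coefficients of sum at most $1$, and \eqref{eq:abel} follows from \eqref{eq:mono}.

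\smallskip
\textbf{Step 1: The exceptional set.} For $Q\in\D$ put
\[
G_Q=h_Q^{1/2}\ind_{5Q}G,\qquad g_Q=gh_Q\ind_{5Q},\qquad a_Q^2=|Q|^{-1}\int g_Q.
\]
We claim that there is $E_Q\subseteq Q$ with $|E_Q|\le|Q|/8$ such that
\begin{equation}\label{eq:local}
U_{5Q}G_Q\lesssim c\,a_Q\quad\text{and}\quad Mg_Q\le64a_Q^2\qquad\text{on }Q\setminus E_Q.
\end{equation}
We may assume $a_Q>0$. Apply Proposition \ref{prop:CZ}\ref{it:b} to $G_Q$ with $\alpha=16a_Q$. The set $\{Mg_Q\ge\alpha^2/4\}$ has measure at most $|Q|/32$. Since $0\le\ell\le|Q|$, the process $\wt G_Q$ is supported in $7Q\cap\R_+$. Testing on this interval gives
\[
\int_Q\nrm{\wt S_K\wt G_Q(s)}_{L^r(\Omega;Y)}\dd s\le7\Lambda\alpha|Q|.
\]
We also have $\int\nrm{R(s)}_{L^r(\Omega;Y)}^2\dd s\lesssim C_K^2a_Q^2|Q|$. The claim follows from \eqref{eq:CZ} and Chebyshev's inequality.

\smallskip
\textbf{Step 2: The children.} The \emph{children} of $Q$ are the maximal dyadic $P\subseteq Q$ with $|P\cap E_Q|>|P|/4$. They cover $E_Q$ up to a null set, and their total length is at most $|Q|/2$. By maximality, $|P\cap E_Q|\le|P|/2$.

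Fix a child $P$, and choose $s'\in P\setminus E_Q$ at which the integrals exist. Let $L$ be one of the two components of $5Q\setminus5P$. For $s\in P$ and $t\in L$ we have $|s-s'|\le|P|\le\frac12|s'-t|$. By \eqref{eq:BDG} and \eqref{eq:D}, for a.e.\ $s\in P$,
\begin{align*}
|U_LG_Q(s)-U_LG_Q(s')|^2&\lesssim\int_L\eta\Big(\frac{|P|}{|s'-t|}\Big)^2\frac{g_Q(t)}{|s'-t|}\dd t\\
&\lesssim\sum_{j\ge1}\eta(2^{-j})^2Mg_Q(s')\lesssim\nrm\eta^2a_Q^2.
\end{align*}
Moreover, $U_LG_Q(s')\lesssim c\,a_Q$ by \eqref{eq:mono} and \eqref{eq:local}. Using \eqref{eq:abel} we conclude that
\begin{equation}\label{eq:piece}
U_LG(s)^2\lesssim c^2a_Q^2/h_Q(s)\qquad\text{for a.e.\ }s\in P.
\end{equation}
By \eqref{eq:local} and \eqref{eq:abel}, the same bound holds for $U_{5Q}G(s)^2$ at almost every $s\in Q$ that lies in no child.

\smallskip
\textbf{Step 3: Iteration.} Let $\mc S$ consist of $Q_0$, its children, their children, and so on. This family is sparse. Almost every $s\in Q_0$ lies in only finitely many of its members, say $Q_0\supset\dots\supset Q_n$. The interval $5Q_0$ is the disjoint union of $5Q_n$ and the components of $5Q_k\setminus5Q_{k+1}$, $0\le k<n$. Since $a_Q^2=5\ip{gh_Q}_{5Q}$, \eqref{eq:l2} and \eqref{eq:piece} prove \eqref{eq:sparse}.
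\end{proof}

For one-sided weights we need two facts from Lerner's work. For bounded, compactly supported $f,\psi\ge0$ on $\R$, put
\[
\mc B(f,\psi)(t)=\sup_{\varrho>0}\ip f_{(t-\varrho,t)}\ip\psi_{(t,t+\varrho)}.
\]

\begin{lemma}[Lerner]\label{lem:Lerner}
For every bounded interval $I$, with the infimum taken over all multipliers,
\begin{equation}\label{eq:L1}
\inf_h\,\ip{fh}_I\ip{\psi/h}_I\lesssim\ip{\mc B(f,\psi)^{1/2}}_I^2.
\end{equation}
Let $a\in(1,\infty)$, and let $v>0$ be locally integrable on $\R$ with
\[
[v]_a:=\sup_{t\in\R,\,\varrho>0}\ip v_{(t,t+\varrho)}\ip{v^{1-a'}}_{(t-\varrho,t)}^{a-1}<\infty.
\]
Then
\begin{equation}\label{eq:L2}
\int_\R\mc B(f,\psi)\lesssim_a[v]_a^{\max\{1,\frac1{a-1}\}}\nrm f_{L^a(v)}\nrm\psi_{L^{a'}(v^{1-a'})}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:L1} is \cite[Lemma 3.4]{Le26}, and \eqref{eq:L2} for $a=2$ is proved in \cite[Section 3.4]{Le26}. For other $a$, choose a measurable radius $\varrho(t)$ which attains the supremum in $\mc B(f,\psi)(t)$ up to a factor $2$. Consider the positive linear operator
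\[
T\phi(s)=\int_\R\frac{\ind_{(t,t+\varrho(t))}(s)}{\varrho(t)}\ip\phi_{(t-\varrho(t),t)}\dd t.
\]
By the case $a=2$, its norm on $L^2(v)$ is at most $C[v]_2$ for every $v$. The one-sided extrapolation theorem \cite[Theorem 4.1]{RV16} turns such a bound into the bound $C_a[v]_a^{\max\{1,1/(a-1)\}}$ on $L^a(v)$. Since $\int\mc B(f,\psi)\le2\int\psi\,Tf$, this gives \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Suppose first that the $r$-testing condition holds with $r>2$. Use \eqref{eq:sparse} with $h_Q=1$, and \eqref{eq:sparseA} with $a=r/2$ and $w=1$. Letting $Q_0$ increase to $\R_+$, we see that $S_K$ is $L^r$-bounded. Under either hypothesis, Theorem \ref{thm:main} now shows that $S_K$ is $L^q$-bounded. By Lemma \ref{lem:basis} and H\"older's inequality, the $q$-testing condition holds. So Proposition \ref{prop:sparse} applies with $r=q$.

Fix a step process $G$, and put
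\[
a=q/2,\qquad g(t)=\nrm{G(t)}^2_{L^q(\Omega)},\qquad U(s)=\nrm{S_KG(s)}^2_{L^q(\Omega;Y)}.
\]
Since $2\beta=\max\{1,\frac1{a-1}\}$, we have to bound $\nrm U_{L^a(w)}$ by $\nrm g_{L^a(w)}$ times the power $2\beta$ of the characteristic of $w$. For \ref{it:twosided} this follows from \eqref{eq:sparse} with $h_Q=1$ and \eqref{eq:sparseA}, again letting $Q_0$ increase.

For \ref{it:onesided}, let $\psi\ge0$ be bounded, and let $Q_0$ contain the supports of $g$ and $\psi$. Put $b=\mc B(g,\psi)^{1/2}$ and let $\varepsilon>0$. By \eqref{eq:L1} there are multipliers $h_Q$ with
\[
\ip{gh_Q}_{5Q}\ip{\psi/h_Q}_{5Q}\lesssim\ip b_{5Q}^2+\varepsilon,\qquad Q\in\D.
\]
Let $\mc S$ be the corresponding sparse family, with disjoint sets $F_Q$. Then \eqref{eq:sparse} and the $L^2$-boundedness of $M$ give
\[
\int U\psi\lesssim\sum_{Q\in\mc S}|Q|\big(\ip b_{5Q}^2+\varepsilon\big)\lesssim\sum_{Q\in\mc S}\int_{F_Q}\big((Mb)^2+\varepsilon\big)\lesssim\int_\R\mc B(g,\psi)+\varepsilon|Q_0|.
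\]
Let $\varepsilon\to0$.

Now put $v_N=\min\{w,N\}$ on $\R_+$ and $v_N=N$ elsewhere. Then $v_N\le N$ and $v_N^{1-a'}\le w^{1-a'}\ind_{\R_+}+N^{1-a'}$. It follows that
\[
[v_N]_a\lesssim_a[w]_{A_a^-}+1\lesssim_a[w]_{A_a^-}.
\]
By \eqref{eq:L2} and duality, $\nrm U_{L^a(v_N)}\lesssim[w]_{A_a^-}^{2\beta}\nrm g_{L^a(w)}$. Let $N\to\infty$.
\end{proof}

\begin{remark}\label{rem:class}
The class $A^-_{q/2}$ cannot be enlarged. The scalar Volterra kernels $\lambda^{1/2}e^{-\lambda(s-t)}\ind_{t<s}$ satisfy the hypotheses of Theorem \ref{thm:weights} uniformly in $\lambda>0$. Suppose that their operators are uniformly bounded on $L^q(w)$, and let $a=q/2$. For $0\le x<y<z$, take $\lambda=(z-x)^{-1}$ and a deterministic $G$ with $\nrm G^2=f:=\ind_{(x,y)}\min\{w^{1-a'},N\}$. Then
\[
(z-x)^{-a}\Big(\int f\Big)^a\int_y^zw\lesssim\int f^aw\le\int f.
\]
Letting $N\to\infty$ shows that $w\in A_a^-$.
\end{remark}

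\section{Application to stochastic maximal regularity}\label{sec:SMR}

\begin{proof}[Proof of Corollary \ref{cor:SMR}]
Let $K(s,t)=A^{1/2}e^{-(s-t)A}\ind_{t<s}$. By analyticity,
\[
\nrm{\nabla K(s,t)}\lesssim|s-t|^{-3/2},\qquad s\ne t.
\]
So \eqref{eq:D} holds with $\eta(v)=Cv$, and \eqref{eq:H2} holds as well.

The operator $A^{1/2}e^{-\varepsilon A}$ is bounded for $\varepsilon>0$, and therefore
\begin{equation}\label{eq:reg}
A^{1/2}e^{-\varepsilon A}u(s)=\int_0^se^{-\varepsilon A}K(s,t)G(t)\dd W_H(t).
\end{equation}
For a step process $G$ and a.e.\ $s$, the hypothesis shows that the left-hand side converges to $A^{1/2}u(s)$ in $L^p(\Omega;X)$ as $\varepsilon\to0$. As in Lemma \ref{lem:ext}, $K(s,\cdot)G$ is then integrable, with integral $A^{1/2}u(s)$. Thus $K$ is a Volterra kernel and $S_K$ is $L^p$-bounded. Theorem \ref{thm:weights}\ref{it:onesided} gives the weighted bound for $S_K$.

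It remains to identify $S_KG$ for $G\in L^q_\F(\Omega\times\R_+,w;\gamma(H,X))$. Since $w\in A^-_{q/2}$, H\"older's inequality shows that $G$ is square integrable on $\Omega\times(0,s)$ for every $s$. Hence $u$ is defined and \eqref{eq:reg} holds. For a.e.\ $s$ its right-hand side equals $e^{-\varepsilon A}S_KG(s)$. Since $A^{1/2}$ is closed, letting $\varepsilon\to0$ shows that $u\in D(A^{1/2})$ and $A^{1/2}u=S_KG$ almost everywhere.
\end{proof}

\end{document}
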